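\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\defi}[1]{{\upshape\bfseries #1}}

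\title{Nested pure modules and the Boij--S\"oderberg order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berkesch, Erman, Kummini, and Sam proved that the partial order on the
extremal rays of the cone of Betti diagrams is detected by homomorphisms
between Cohen--Macaulay modules with pure resolutions. We give a short,
elementary proof, valid over every field. After adding variables, we build
the modules as iterated kernels of Vandermonde matrices, so that comparable
degree sequences of the same length give nested modules. The existence of
pure resolutions is not assumed; it is reproved along the way.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Bbbk$ be any field, and give $S=\Bbbk[x_1,\dots,x_n]$ its standard
grading. Boij--S\"oderberg theory \cite{BS,ES} describes the cone spanned by
the Betti diagrams of graded $S$-modules. This cone has one extremal ray
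$\rho_d$ for each degree sequence $d$, spanned by the diagram of a
Cohen--Macaulay module with a pure resolution of type $d$. Comparing degree
sequences term by term gives a partial order $\preceq$ on the rays, whose
chains triangulate the cone. Berkesch, Erman, Kummini, and Sam found a
module-theoretic meaning for this order, and our purpose is to give a simpler
proof of their result.

\begin{thm}[{\cite[Theorem~1.1]{BEKS}}]\label{thm:main}
For degree sequences $d$ and $d'$ for $S$, the following are equivalent.
\begin{enumerate}
\item $\rho_d\preceq\rho_{d'}$.
\item $\Hom_S(M',M)_{\le0}\neq0$ for some Cohen--Macaulay modules $M$ and
$M'$ whose resolutions are pure of types $d$ and $d'$, respectively.
\end{enumerate}
\end{thm}

The hard implication is (i)$\Rightarrow$(ii). Already for $d=d'$ it asserts
the existence of pure resolutions, which is due to Eisenbud, Fl{\o}ystad, and
Weyman \cite{EFW} in characteristic zero and to Eisenbud and Schreyer
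\cite{ES} in general. The proof in \cite[\S3]{BEKS} pushes two twisted Koszul
complexes forward from $\PP^{n-1}\times(\PP^1)^r$, using the spectral sequence
argument of \cite[Proposition~5.3]{ES}. It then has to show that a morphism
between these complexes survives the pushforward. This is done by
identifying one component of the induced map of resolutions and evaluating it
on an explicit cohomology class.

Two ideas remove both the pushforward and the computation. The first is an
operation $T_e$ on multigraded modules, defined as the kernel of a Vandermonde
matrix, which erases the entry $e$ from the degree sequence of a pure
resolution. One long exact sequence of $\Tor$ shows that it does so. Lowering
$e$ adds rows to the matrix, and therefore shrinks the kernel.

Consider the sequences $d=(0,2,3,5)$ and $d'=(0,3,9,10)$, which serve in
\cite[\S1]{BEKS} to exhibit the difficulty of the problem. Over a polynomial
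ring in ten variables, the residue field has a pure resolution of type
$(0,1,\dots,10)$. Erasing the unwanted degrees gives modules of types $d'$ and
$d$, namely
\[
T_8T_7T_6T_5T_4T_2T_1\Bbbk\ \subseteq\ T_{10}T_9T_8T_7T_6T_4T_1\Bbbk .
\]
The containment holds because each index on the left is at most the
corresponding index on the right. The homomorphism that we seek is an
inclusion, so it is nonzero.

The second idea returns us to $n$ variables. Reduction modulo a regular linear
form $x$ can kill a homomorphism, but not if we first divide the homomorphism
by $x$ as often as possible. Division lowers the degree, which is just what
the condition $\Hom_S(M',M)_{\le0}\ne0$ permits.

The plan of deleting degrees from a Koszul complex comes from \cite[\S5]{ES}.
Deleting them one at a time, and comparing the two lists of deleted degrees,
comes from \cite[\S3]{BEKS}; see Remark~\ref{rmk:P1}. Working with extra
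variables and then cutting down is a familiar way to construct a single pure
resolution \cite[\S3]{BEK}. Squarefree modules, in the sense of Yanagawa
\cite{Yan}, with pure resolutions of every type were first obtained by
Fl{\o}ystad \cite{Flo}, who specialized the tensor complexes of \cite{tensor}.
We have not found the kernel construction in the literature. Our proof of
Theorem~\ref{thm:main} quotes nothing from these papers, and needs only
textbook commutative algebra \cite{BH}.

\subsection*{Outline}
Section~\ref{sec:deg} fixes notation and proves (ii)$\Rightarrow$(i).
Section~\ref{sec:construct} constructs the nested modules and proves
(i)$\Rightarrow$(ii). For completeness, Section~\ref{sec:root} gives a brief,
independent treatment of the easier companion theorem for supernatural
sheaves. We do not treat the $\mathbf{GL}$-equivariant analogues in
\cite{BEKS}.

\section{The order on degree sequences}
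\label{sec:deg}

All modules are finitely generated and graded, and $\Hom(M',M)_t$ consists of
the maps that raise degrees by $t$. A \defi{degree sequence} for $S$ of
\defi{length} $\ell(d)=c\le n$ is a sequence of integers
$d=(d_0<\dots<d_c)$, extended by $d_j=\infty$ for $j>c$. We write
$d\preceq d'$, or $\rho_d\preceq\rho_{d'}$, when $d_j\le d_j'$ for every $j$.
A module has a \defi{pure resolution of type $d$} if its minimal free
resolution $F_\bullet$ has length $c$ and each $F_j$ with $j\le c$ is
generated in degree $d_j$. If the module is Cohen--Macaulay, then its
codimension is $c$.

The next statement is \cite[Proposition~2.3]{BEKS}. We recast the homotopy
argument given there as a dimension shift.

\begin{prop}\label{prop:easy}
Suppose that $M$ and $M'$ have pure resolutions $F_\bullet$ and $F'_\bullet$
of types $d$ and $d'$, that $M'$ is Cohen--Macaulay, and that
$\Hom_S(M',M)_{\le0}\ne0$. Then $d\preceq d'$.
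\end{prop}

\begin{proof}
Fix $j\le\ell(d')$; for larger $j$ there is nothing to prove. Define the
syzygies of $M$ by $Z_0=M$ and $0\to Z_{i+1}\to F_i\to Z_i\to0$. Since $M'$
has codimension $\ell(d')$, we have $\Ext^i_S(M',F_i)=0$ for $i<j$. Thus the
connecting maps
\[
\Hom_S(M',M)\to\Ext^1_S(M',Z_1)\to\dots\to\Ext^j_S(M',Z_j)
\]
are injective. The last module is a subquotient of $\Hom_S(F'_j,Z_j)$, so
$Z_j$ has a nonzero element of degree at most $d'_j$. As $Z_j$ is a quotient
of $F_j$, this forces $d_j\le d_j'$.
\end{proof}

\section{Construction of nested modules with pure resolutions}
\label{sec:construct}

We prove the implication (i)$\Rightarrow$(ii) in two stages. First we realize
the order by inclusions over a larger polynomial ring
(Proposition~\ref{prop:nested}), and then we discard the extra variables
(Lemma~\ref{lem:cut}).

For the first stage, assume that $\Bbbk$ is infinite. Fix $m\ge1$ and distinct
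nonzero scalars $\alpha_1,\dots,\alpha_m$. Put $R=\Bbbk[z_1,\dots,z_m]$ and
$[m]=\{1,\dots,m\}$. Modules over $R$ are $\NN^m$-graded, maps preserve this
grading, and $\Tor_j(M)$ stands for $\Tor_j^R(M,\Bbbk)$. We identify a subset
of $[m]$ with its indicator vector in $\NN^m$. By the Auslander--Buchsbaum
formula,
\begin{equation}\label{eq:AB}
\text{if $\pd M=c$ and $\dim M\le m-c$, then $M$ is Cohen--Macaulay.}
\end{equation}

\begin{definition}
Let $0\le d_0<\dots<d_c\le m$. An $R$-module $M$ has \defi{squarefree type
$d$} if it is Cohen--Macaulay and $\Tor_j(M)_a\ne0$ precisely when $a$ is a
subset of $[m]$ of size $d_j$.
\end{definition}

In the standard grading, such a module has a pure resolution of type $d$ and
has dimension $m-c$. The Koszul complex shows that the residue field $\Bbbk$
has squarefree type $(0,1,\dots,m)$.

For $W\subseteq[m]$, let $M|_W$ be the sum of the components $M_a$ with $a$
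supported in $W$. It is a module over $R_W=\Bbbk[z_i\mid i\in W]$. Set
$M^W:=R\otimes_{R_W}M|_W$, and let $\mu\colon M^W\to M$ be the multiplication
map. The following is a module version of the standard restriction lemma for
monomial ideals \cite{GHP}.

\begin{lemma}\label{lem:restrict}
The functor $M\mapsto M^W$ is exact, and $\dim M^W\le\dim M+m-|W|$. If $a$ is
supported in $W$, then $\mu$ induces an isomorphism
$\Tor_j(M^W)_a\to\Tor_j(M)_a$. Otherwise $\Tor_j(M^W)_a=0$.
\end{lemma}

\begin{proof}
The functor is exact because $R$ is free over $R_W$. The components of $M$
whose degrees are not supported in $W$ form a submodule, with quotient $M|_W$.
So $\dim M|_W\le\dim M$, which gives the bound. For $a\in\NN^m$, the map
$\mu\colon R(-a)^W\to R(-a)$ is an isomorphism if $a$ is supported in $W$, and
$R(-a)^W=0$ otherwise. Hence, if $F_\bullet$ is the minimal free resolution of
$M$, then $F_\bullet^W$ is the subcomplex spanned by the basis elements with
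degrees supported in $W$. It is a minimal free resolution of $M^W$, and its
inclusion in $F_\bullet$ lifts $\mu$.
\end{proof}

\begin{construction}[Erasing a degree]\label{con:T}
Write $M^{(i)}:=M^{[m]\smallsetminus\{i\}}$. For $0\le e\le m$, let $T_eM$ be
the kernel of
\[
\theta\colon\bigoplus_{i=1}^mM^{(i)}\longrightarrow M^{\oplus(m-e)},\qquad
(u_1,\dots,u_m)\longmapsto
\Bigl(\,\sum_{i=1}^m\alpha_i^{\,p}\,\mu(u_i)\Bigr)_{0\le p<m-e}.
\]
The functors $M\mapsto M^{(i)}$ preserve inclusions and commute with $\mu$,
and lowering $e$ only adds equations. Therefore
\begin{equation}\label{eq:monotone}
T_{e'}M'\subseteq T_eM\qquad\text{whenever $M'\subseteq M$ and $e'\le e$.}
\end{equation}
Given $0\le d_0<\dots<d_c\le m$, let $\delta_1<\dots<\delta_{m-c}$ be the
elements of $\{0,\dots,m\}$ that do not occur in $d$, and set
$M(d):=T_{\delta_{m-c}}\cdots T_{\delta_1}\Bbbk$.
\end{construction}

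\begin{example}\label{ex:three}
Let $m=3$. Then $\Bbbk^{(i)}=\Bbbk[z_i]$, and $\mu$ takes the constant term.
The modules $T_0\Bbbk,\dots,T_3\Bbbk$ form the chain
\[
M(1,2,3)\subset M(0,2,3)\subset M(0,1,3)\subset M(0,1,2)
=\Bbbk[z_1]\oplus\Bbbk[z_2]\oplus\Bbbk[z_3].
\]
They are cut out by $3$, $2$, $1$, and $0$ linear conditions on the constant
terms. For instance, $M(0,2,3)\cong R/\langle z_1z_2,z_1z_3,z_2z_3\rangle$.

To pass to two variables, reduce modulo $x=z_1+z_2+z_3$. Since
$M(1,2,3)=x\cdot M(0,1,2)$, the inclusion of the first module in the last
becomes zero. If we divide the inclusion by $x$ before reducing, we obtain
instead a bijection $\Bbbk(-1)^3\to\Bbbk^3$ of degree $-1$.
\end{example}

\begin{lemma}\label{lem:erase}
Let $M$ have squarefree type $(d_0,\dots,d_c)$ with $c\ge1$, and let $e=d_s$
for some $0\le s\le c$. Then $T_eM$ has squarefree type
$(d_0,\dots,d_{s-1},d_{s+1},\dots,d_c)$.
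\end{lemma}

\begin{proof}
By Lemma~\ref{lem:restrict}, the $\Tor$ modules of the source and target of
$\theta$ live in degrees $U\subseteq[m]$, and in degree $U$ the map induced by
$\theta$ is
\[
V_U\otimes1\colon\ \Bbbk^{[m]\smallsetminus U}\otimes\Tor_j(M)_U
\longrightarrow\Bbbk^{m-e}\otimes\Tor_j(M)_U,
\qquad V_U=(\alpha_i^{\,p})_{0\le p<m-e,\ i\notin U}.
\]
The Vandermonde matrix $V_U$ has maximal rank. So $\ker V_U\ne0$ exactly when
$|U|<e$, and $\coker V_U\ne0$ exactly when $|U|>e$.

Since $d_0\le e$, the map $\theta$ is surjective on $\Tor_0$, and hence
surjective by Nakayama's lemma. The long exact sequence of $\Tor$ now shows
that $\Tor_j(T_eM)$ also lives in degrees $U\subseteq[m]$, and it gives exact
sequences
\begin{equation}\label{eq:ses}
0\to\coker V_U\otimes\Tor_{j+1}(M)_U\to\Tor_j(T_eM)_U
\to\ker V_U\otimes\Tor_j(M)_U\to0 .
\end{equation}
The right-hand term is nonzero exactly when $j<s$ and $|U|=d_j$. The left-hand
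term is nonzero exactly when $s\le j<c$ and $|U|=d_{j+1}$. These are the
required degrees, and in particular $\pd T_eM=c-1$. Finally, $T_eM$ is a
submodule of $\bigoplus_iM^{(i)}$, which has dimension at most $m-c+1$ by
Lemma~\ref{lem:restrict}. So $T_eM$ is Cohen--Macaulay by \eqref{eq:AB}.
\end{proof}

\begin{prop}\label{prop:nested}
Let $d$ and $d'$ be degree sequences of the same length with entries in
$\{0,\dots,m\}$. Then $M(d)$ has squarefree type $d$, and if $d\preceq d'$,
then $M(d')\subseteq M(d)$.
\end{prop}

\begin{proof}
The first claim follows by applying Lemma~\ref{lem:erase} repeatedly, starting
from $\Bbbk$. If $d\preceq d'$, then each interval $\{0,\dots,t\}$ contains at
least as many entries of $d$ as of $d'$. The lists of missing degrees therefore
satisfy $\delta'_i\le\delta_i$ for all $i$, and the second claim follows from
\eqref{eq:monotone}.
\end{proof}

For the second stage we use only the standard grading.

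\begin{lemma}\label{lem:cut}
Let $M$ and $M'$ be graded modules over a polynomial ring, and let $x$ be a
linear form that is regular on $M$. If $\Hom(M',M)_{\le0}\ne0$, then
$\Hom(M'/xM',M/xM)_{\le0}\ne0$.
\end{lemma}

\begin{proof}
Let $\phi\colon M'\to M$ be a nonzero map of degree $t\le0$. Since
$\bigcap_s x^sM=0$, there is a largest $s\ge0$ with $\phi(M')\subseteq x^sM$.
As $x$ is regular on $M$, we can write $\phi=x^s\psi$ for a homomorphism $\psi$
of degree $t-s\le0$. By the choice of $s$, the image of $\psi$ is not
contained in $xM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} gives (ii)$\Rightarrow$(i). Conversely, suppose
that $d\preceq d'$, and assume for now that $\Bbbk$ is infinite. Put
$c=\ell(d)$ and $c'=\ell(d')$, so that $c'\le c\le n$. After shifting both
sequences by the same integer, we may assume that $d_0=0$. Choose
$m\ge\max\{n,\,d_c,\,d'_{c'}+c-c'\}$, let $m'=m-c+c'$, and pad $d'$ to the
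sequence
\[
d''=(d'_0,\dots,d'_{c'},\,m'+1,\dots,m)
\]
of length $c$. For $c'<j\le c$ we have $d_j\le m-c+j=d''_j$. Thus
$d\preceq d''$, and Proposition~\ref{prop:nested} provides maps
\[
M':=M(d'')^{[m']}\xrightarrow{\ \mu\ }M(d'')\ \subseteq\ M(d)=:M .
\]
(When $c'=c$, the map $\mu$ is the identity.) By Lemma~\ref{lem:restrict},
restriction to $[m']$ retains exactly those entries of $d''$ that are at most
$m'$, so $M'$ has a pure resolution of type $d'$. The same lemma gives
$\dim M'\le(m-c)+(m-m')=m-c'$, so $M'$ is Cohen--Macaulay by \eqref{eq:AB}. It
also shows that $\mu$ is injective on $\Tor_0(M')\ne0$. Hence $M'\to M$ is a
nonzero map of degree $0$.

As long as there are more than $n$ variables, both modules have positive
depth, because $c'\le c\le n$. A general linear form is then regular on both.
Reduction modulo this form preserves graded Betti numbers and the
Cohen--Macaulay property, and by Lemma~\ref{lem:cut} it preserves the condition
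$\Hom(M',M)_{\le0}\ne0$. After $m-n$ reductions we have proved (ii).

If $\Bbbk$ is finite, carry out the above over $\overline{\Bbbk}$. The two
resolutions and a lift of the map involve finitely many scalars, which lie in a
finite extension $K$ of $\Bbbk$. By faithful flatness, the same matrices prove
(ii) over $K[x_1,\dots,x_n]$. This ring is a finite free $S$-module generated
in degree $0$. Restricting scalars to $S$ therefore preserves the types of the
resolutions, the dimensions of the modules, and the nonvanishing of the map.
\end{proof}

\begin{remark}\label{rmk:P1}
The spaces $\ker V_U$ and $\coker V_U$ have the same dimensions as $\Hs^0$ and
$\Hs^1$ of $\cO_{\PP^1}(e-1-|U|)$. In this sense $T_e$ is a linear algebra
substitute for one pushforward along $\PP^1$ in \cite[\S3]{BEKS}. By
\eqref{eq:ses}, it multiplies the Betti number in degree $U$ by
$\bigl|e-|U|\bigr|$. So the $j$th total Betti number of $M(d)$ is
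\[
\binom{m}{d_j}\prod_{i=1}^{m-c}|\delta_i-d_j|
=\frac{m!}{\prod_{0\le i\le c,\ i\ne j}|d_i-d_j|},
\]
in agreement with the formula of Herzog and K\"uhl \cite{HK}.
\end{remark}

\section{Remarks on root sequences}
\label{sec:root}

A \defi{root sequence} for $\PP^{n-1}$ of length $s\le n-1$ is a sequence of
integers $f=(f_1>\dots>f_s)$, extended by $f_0=\infty$ and $f_i=-\infty$ for
$i>s$. Again $\preceq$ denotes the termwise order. A coherent sheaf $\EE$ is
\defi{supernatural of type $f$} if its support has dimension $s$, its Hilbert
polynomial has roots $f_1,\dots,f_s$, and each twist $\EE(t)$ has at most one
nonzero cohomology group. By \cite[Theorem~6.4]{ES}, such a sheaf has
$\Hs^i(\EE(t))\ne0$ only when $f_i>t>f_{i+1}$.

\begin{thm}[{\cite[Theorem~1.2]{BEKS}}]\label{thm:root}
Root sequences satisfy $f\preceq f'$ exactly when $\Hom(\EE',\EE)\ne0$ for some
supernatural sheaves $\EE$ of type $f$ and $\EE'$ of type $f'$.
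\end{thm}

The construction below condenses \cite[\S6]{BEKS}, which builds on
\cite[Theorem~6.1]{ES}. In place of the Tate resolutions of \cite[\S5]{BEKS},
we use Beilinson's theorem \cite{Bei}, \cite[\S6]{EFS}. It states that every
coherent sheaf $\EE$ on $\PP^{n-1}$ is the zeroth cohomology of a complex
$\cB^\bullet(\EE)$ with
$\cB^0(\EE)=\bigoplus_i\Hs^i(\EE(-i))\otimes\Omega^i(i)$, that every map of
sheaves is induced by a map of these complexes, and that
$\Hom(\Omega^a(a),\Omega^b(b))=0$ for $a<b$.

\begin{proof}
Let $\EE$ and $\EE'$ be supernatural of types $f$ and $f'$, and suppose that
$f'_j<f_j$ for some $j$. Twist both sheaves so that $f_j=1-j$. Then
$f_{i+1}\ge-i$ for $i<j$, and $f'_i\le-i$ for $i\ge j$. Hence $\cB^0(\EE)$
involves only $\Omega^i(i)$ with $i\ge j$, while $\cB^0(\EE')$ involves only
those with $i<j$. So $\Hom(\cB^0(\EE'),\cB^0(\EE))=0$, and thus
$\Hom(\EE',\EE)=0$.

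Now let $f\preceq f'$, with lengths $s\le s'$. Put $X=(\PP^1)^{s'}$ and
$Y=(\PP^1)^s\times\{\mathrm{pt}\}\subseteq X$. Multiplying binary linear forms
gives a finite map $\pi\colon X\to\PP^{s'}\subseteq\PP^{n-1}$ with
$\pi^*\cO(1)=\cO_X(1,\dots,1)$. Let
\[
\cL=\cO_Y(-f_1-1,\dots,-f_s-1)\quad\text{and}\quad
\cL'=\cO_X(-f'_1-1,\dots,-f'_{s'}-1).
\]
By the K\"unneth formula, $\pi_*\cL$ and $\pi_*\cL'$ are supernatural of types
$f$ and $f'$. A nonzero section of $\cO_Y(f'_1-f_1,\dots,f'_s-f_s)$ gives a
nonzero composite $\cL'\to\cL'|_Y\to\cL$. Its pushforward is nonzero because
$\pi$ is finite.
\end{proof}

\end{document}
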